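\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\RCD}{\mathsf{RCD}}
\newcommand{\dist}{\mathsf d}
\newcommand{\haus}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\,\mathrm d}
\DeclareMathOperator{\lip}{lip}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[A short proof of the asymptotic mass decomposition]{A short proof of the asymptotic mass decomposition for the isoperimetric problem under lower Ricci bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
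\subjclass{Primary: 49Q20, 49J45. Secondary: 53C23.}
\keywords{Isoperimetric problem, minimizing sequences, strict subadditivity, $\RCD$ spaces.}

\begin{document}

\begin{abstract}
Antonelli, Nardulli and Pozzetta proved that, on a noncompact $\RCD(K,N)$ space $(X,\dist,\haus^N)$ whose unit balls have volume bounded below, a minimizing sequence for the isoperimetric problem splits into finitely many pieces, which converge to isoperimetric regions in $X$ or in its limits at infinity. We give a short proof of this theorem and of the accompanying generalized compactness theorem.

The proof needs no regularity theory for isoperimetric sets, no Gauss--Green formula and no concentration-compactness trichotomy. It rests on the fact that a small volume $t$ can be added to any set of positive finite volume and finite perimeter at a cost $O(t^{N/(N+1)})$, while a separate piece of volume $t$ costs at least $c\,t^{(N-1)/N}$.
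\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The \emph{isoperimetric problem} on a metric measure space $X$ asks for the sets of least perimeter $P$ among those of a given volume $V$. The infimum is the \emph{isoperimetric profile} $I_X(V)$, and a set attaining it is an \emph{isoperimetric region}. If $X$ is noncompact, a minimizing sequence may lose volume at infinity, and the direct method has to account for the part that is lost.

Ritor\'e and Rosales \cite{RR} separated a minimizing sequence into a converging and a diverging part. Nardulli \cite{Nar} recovered the diverging part in limit manifolds at infinity, under assumptions on the asymptotic geometry. Antonelli, Fogagnolo and Pozzetta \cite{AFP} removed those assumptions by allowing nonsmooth limits and countably many pieces. Antonelli, Nardulli and Pozzetta then treated $\RCD$ ambient spaces and showed that the pieces are finite in number. The purpose of this note is to give a simpler proof of their result \cite[Theorem 1.1]{ANP}, stated below. We write $|E|:=\haus^N(E)$; the other notation is recalled in Section~\ref{sec:prelim}.

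\begin{theorem}[Asymptotic mass decomposition]\label{thm:main}
Let $K\le0$, $N\ge2$ and $v_0,V>0$. Let $(X,\dist,\haus^N)$ be a noncompact $\RCD(K,N)$ space whose unit balls have volume at least $v_0$, and fix $o\in X$. Suppose that the Borel sets $\Omega_i\subset X$ satisfy $|\Omega_i|=V$ and $P(\Omega_i)\to I_X(V)$.

Along a subsequence, one can find an integer $\overline N\ge0$, points $p_{i,j}\in X$ and pairwise disjoint sets of finite perimeter $\Omega_i^c,\Omega^d_{i,j}\subset\Omega_i$, where $1\le j\le\overline N$, with the following properties.
\begin{itemize}
\item As $i\to\infty$, $\dist(p_{i,j},o)\to\infty$ for all $j$, and $\dist(p_{i,j},p_{i,\ell})\to\infty$ for $j\ne\ell$.
\item The sets $\Omega_i^c$ converge in $L^1(X)$ to a possibly empty isoperimetric region $\Omega\subset X$, and $P(\Omega_i^c)\to P(\Omega)$.
\item For each $j$, the spaces $(X,\dist,\haus^N,p_{i,j})$ have an $\RCD(K,N)$ space $(X_j,\dist_j,\haus^N,p_j)$ as pmGH limit. The sets $\Omega_{i,j}^d$ converge in $L^1$-strong to an isoperimetric region $Z_j\subset X_j$, and $P(\Omega^d_{i,j})\to P(Z_j)$.
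\item The limit regions carry all the perimeter and all the volume:
\begin{equation}\label{eq:main}
I_X(V)=P(\Omega)+\sum_{j=1}^{\overline N}P(Z_j),\qquad V=|\Omega|+\sum_{j=1}^{\overline N}|Z_j|.
\end{equation}
\end{itemize}
\end{theorem}

In \cite{ANP} the sets $\Omega_i$ are also assumed to be bounded, which we do not need. The number of pieces is written there as a bounded nondecreasing sequence of integers, which is eventually equal to $\overline N$.

As in \cite{ANP}, the theorem is deduced from a compactness statement, which we also prove in full. It is \cite[Theorem 1.2]{ANP}, in a form where the first base point is prescribed and the last assertion requires only asymptotic minimality. In this form it covers the converging and the diverging parts at once.

\begin{theorem}[Generalized compactness]\label{thm:cpt}
Let $K\in\R$, $N\ge2$ and $v_0>0$. Let $(X_i,\dist_i,\haus^N,p_{i,0})$ be pointed $\RCD(K,N)$ spaces whose unit balls have volume at least $v_0$, and let $E_i\subset X_i$ be Borel sets with $\sup_i(|E_i|+P(E_i))<\infty$.

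Along a subsequence, one can find integers $0\le N_i\nearrow\overline N\le\infty$, points $p_{i,1},\dots,p_{i,N_i}\in X_i$ and pairwise disjoint sets of finite perimeter $E_{i,0},\dots,E_{i,N_i}\subset E_i$ with the following properties, where $j,\ell$ range over the integers in $[0,\overline N]$.
\begin{itemize}
\item If $j\ne\ell$, then $\dist_i(p_{i,j},p_{i,\ell})\to\infty$.
\item The spaces $(X_i,\dist_i,\haus^N,p_{i,j})$ have an $\RCD(K,N)$ space $(Y_j,\dist_{Y_j},\haus^N,p_j)$ as pmGH limit, and $E_{i,j}$ converges in $L^1$-strong to a set $F_j\subset Y_j$. Moreover $|F_j|>0$ for $j\ge1$.
\item One has
\begin{equation}\label{eq:cpt}
\sum_j|F_j|=\lim_i|E_i|,\qquad \sum_jP(F_j)\le\liminf_iP(E_i).
\end{equation}
\item If $P(E_i)-I_{X_i}(|E_i|)\to0$, then each $F_j$ is an isoperimetric region and $P(E_{i,j})\to P(F_j)$.
\end{itemize}
\end{theorem}

The argument that makes $\overline N$ finite in Theorem~\ref{thm:main} is quantitative.

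\begin{corollary}\label{cor:number}
There is $\eps=\eps(K,N,v_0)>0$ such that the decomposition constructed for Theorem~\ref{thm:main} satisfies $|Z_j|>\eps\min\{1,V\}$ for all $j$. In particular $\overline N\le\max\{1,V\}/\eps$.
\end{corollary}

For $V\ge1$ this is the bound $\overline N\le1+V/\eps$ of \cite[Corollary 1.3]{ANP}, up to the value of $\eps$. For small $V$ that bound is stronger than ours. It depends on the fine properties of the profile obtained in \cite{APPS}, and we do not reprove it.

\medskip

Let us compare the two proofs of Theorem~\ref{thm:main}. The one in \cite{ANP}, also described in the survey \cite{Poz}, first establishes a nonsmooth Ritor\'e--Rosales theorem. It then iterates a concentration-compactness trichotomy on the diverging part, with several steps taken from \cite{AFP}. To exclude infinitely many pieces, it adds volume to one limit region at a linear cost in perimeter. This requires an interior point of that region, and hence the regularity theorem of \cite{APP}. The proof of the regularity theorem was later shortened in \cite{APPV}. Both versions use the Deformation Lemma of \cite{APP}, proved there by the Gauss--Green formula and a heat flow regularization of vector fields.

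A linear cost is more than is needed. By averaging the Poincar\'e inequality we find, for \emph{any} set $E$ of positive finite volume and finite perimeter, a ball of radius $r$ in which $E$ misses only a volume $O(r^{N+1})$. Filling this ball and enlarging it adds a volume $t\approx r^{N+1}$ at a cost $O(t/r)=O(t^{N/(N+1)})$. Since
\[
\frac{N}{N+1}>\frac{N-1}{N},
\]
this is cheaper than keeping a separate piece of small volume $t$. So small pieces are ruled out by an estimate in $X$ itself, with no reference to minimizers. The bound on the cost is the Deformation Lemma, which we prove in a few lines by testing the Laplacian comparison with a Lipschitz function. The same almost full ball shows that mass cannot vanish, gives the isoperimetric inequality for small volumes, and provides every volume correction. The pieces are then extracted by a single induction.

The results we quote are basic $BV$ calculus, volume and Laplacian comparison, the Poincar\'e inequality, and the standard compactness and approximation theorems along one sequence of pointed spaces. They are stated in Section~\ref{sec:prelim}, and all of them also underlie the earlier proof.

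\medskip

Several ideas used here are borrowed. Excluding splitting by strict subadditivity is Lions' principle \cite{Lions}. Extracting limits of sets by recentering where mass concentrates goes back to Almgren; see \cite[Chapter 29]{Maggi}, and also \cite{FL,NPST}. The averaging in Lemma~\ref{lem:ball} is in the spirit of Coulhon and Saloff-Coste \cite{CSC}, and removing a ball to decrease the volume is the argument of \cite{MFN}, also used in \cite{ANP}. The inequality of Lemma~\ref{lem:deform} is, up to the form of the constant, \cite[Theorem 1.1]{APP}; for its Euclidean version see \cite{GMT}. Cinti and Pratelli \cite{CP} showed that a cost $t^\beta$ with $\beta>(N-1)/N$ can replace a linear one, in proving boundedness of isoperimetric sets in $\R^N$ with density. What we add is the uniform estimate of this type in Proposition~\ref{prop:adjust}(iii), the direct proof of Lemma~\ref{lem:deform}, and the resulting shorter route to the theorems.

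\medskip

\textbf{Organization.} Section~\ref{sec:prelim} states the background and proves two estimates for cutting a set with a ball. Section~\ref{sec:adjust} contains the volume adjustment and the strict subadditivity of the profile. Theorem~\ref{thm:cpt}, Theorem~\ref{thm:main} and Corollary~\ref{cor:number} are proved in Section~\ref{sec:proofs}.

\section{Preliminaries and two perimeter estimates}\label{sec:prelim}

We fix $K\in\R$, $N\ge2$ and $v_0>0$. A \emph{space} is an $\RCD(K,N)$ space $(X,\dist,\haus^N)$ whose measure has full support; see \cite{Amb} for the definition. We call it \emph{admissible} if $|B_1(x)|\ge v_0$ for all $x\in X$. Spaces are proper, so a noncompact admissible space contains infinitely many disjoint unit balls and has infinite volume. Sets are Borel, balls are open, and integrals are taken with respect to $\haus^N$ unless otherwise indicated. The letters $c,C$ denote positive constants that depend only on $K,N,v_0$ and may change from line to line.

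\subsection{Perimeter and comparison results on $\RCD$ spaces}

\begin{definition}[Perimeter and profile]
Let $\lip u$ denote the slope of $u$. For $f\in L^1_{\rm loc}(X)$ and $U\subset X$ open, set
\[
|Df|(U):=\inf\Big\{\liminf_k\int_U\lip u_k\ :\ u_k\in{\rm Lip}_{\rm loc}(U),\ u_k\to f\text{ in }L^1_{\rm loc}(U)\Big\}.
\]
We put $P(E,U):=|D\chi_E|(U)$ and $P(E):=P(E,X)$. For finite $v\in[0,|X|]$ we put $I_X(v):=\inf\{P(E):|E|=v\}$. A set $E$ of finite volume is an \emph{isoperimetric region} if $P(E)=I_X(|E|)$.
\end{definition}

If $P(E)<\infty$, a truncation and a diagonal argument give locally Lipschitz functions $u_k:X\to[0,1]$ with $u_k\to\chi_E$ in $L^1_{\rm loc}$ and $\int\lip u_k\to P(E)$. We call such a sequence \emph{optimal} for $E$. We use the following facts from \cite{Mir}: if $P(E)<\infty$, then $P(E,\cdot)$ extends to a Borel measure; $P(X\setminus E)=P(E)$; $P(E\cup F)\le P(E)+P(F)$; and the coarea formula $|Df|(X)=\int_\R P(\{f>\tau\})\de\tau$ holds.

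We need three standard consequences of the curvature bound.

\smallskip

\noindent\textsc{Volume comparison} \cite{Sturm,DPG}. Spheres have measure zero. If $X$ is admissible, the Bishop--Gromov and Bishop inequalities give $a=a(K,N,v_0)>0$ such that
\begin{equation}\label{eq:vol}
a\,r^N\le|B_r(x)|\le Cr^N\qquad\text{for }x\in X,\ 0<r\le2.
\end{equation}

\noindent\textsc{Poincar\'e inequality} \cite{Raj}. Let $B=B_r(x)$ with $r\le1$. If $u$ is locally Lipschitz with mean $u_B$ on $B$, then $\int_B|u-u_B|\le Cr\int_{B_{2r}(x)}\lip u$. By relaxation, a set $E$ of finite perimeter satisfies
\begin{equation}\label{eq:poinc}
|B\cap E|\;|B\setminus E|\le Cr\,|B|\,P(E,B_{2r}(x)).
\end{equation}

\noindent\textsc{Laplacian comparison} \cite[Section 5]{Gig}. Let $\rho:=\dist(x,\cdot)$ and $\kappa:=\sqrt{(N-1)|K|}$. For every Lipschitz function $f\ge0$ with compact support,
\begin{equation}\label{eq:lapl}
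-\int\rho\,\nabla\rho\cdot\nabla f\le\int(N+\kappa\rho)f.
\end{equation}
This is the usual upper bound for $\Delta(\rho^2/2)$, weakened by $y\coth y\le1+y$. The pairing $\nabla f\cdot\nabla g$ is bilinear, obeys the Leibniz and chain rules, and satisfies $|\nabla f\cdot\nabla g|\le\lip f\,\lip g$ a.e. Moreover $|\nabla\rho|=\lip\rho=1$ a.e., by \cite{Che}.

\subsection{Convergence of spaces and of sets}

\begin{definition}[pmGH and $L^1$ convergence]
Pointed spaces $(X_i,p_i)$ converge to $(Y,p)$ in the \emph{pointed measured Gromov--Hausdorff} (pmGH) sense if they embed isometrically in one complete separable metric space in such a way that $p_i\to p$, $B_R(p_i)\to B_R(p)$ in Hausdorff distance for every $R>0$, and the reference measures converge weakly. Here weak convergence is tested on bounded continuous functions with bounded support.

Fix such embeddings. Sets $E_i\subset X_i$ converge to $F\subset Y$ in \emph{$L^1$-strong} if $|E_i|\to|F|<\infty$ and $\chi_{E_i}\haus^N\to\chi_F\haus^N$ weakly. They converge in $L^1_{\rm loc}$ if $E_i\cap B_R(p_i)\to F\cap B_R(p)$ in $L^1$-strong for every $R>0$.
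\end{definition}

Weak convergence and convergence of the total masses imply that an $L^1$-strongly convergent sequence is tight:
\begin{equation}\label{eq:tight}
\lim_{R\to\infty}\limsup_i|E_i\setminus B_R(p_i)|=0.
\end{equation}

\begin{proposition}[{\cite[Theorem 1.2]{DPG}, \cite[Corollary 3.4, Propositions 3.6 and 3.8]{ABS}}]\label{prop:conv}
Every sequence of pointed admissible spaces has a subsequence converging in the pmGH sense to an $\RCD(K,N)$ space with reference measure $\haus^N$. If $(X_i,p_i)\to(Y,p)$ is such a convergent sequence, the following hold.
\begin{itemize}
\item[(a)] If $E_i\subset X_i$ and $\sup_iP(E_i)<\infty$, then a subsequence of $E_i$ converges in $L^1_{\rm loc}$ to a set $F\subset Y$.
\item[(b)] If $E_i\to F$ in $L^1$-strong, then $P(F)\le\liminf_iP(E_i)$.
\item[(c)] If $G\subset Y$ is bounded and has finite perimeter, then there are $R>0$ and, along a subsequence, sets $G_i\subset B_R(p_i)$ with $G_i\to G$ in $L^1$-strong and $P(G_i)\to P(G)$.
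\end{itemize}
\end{proposition}

\subsection{Cutting a set with a ball}

In the next two lemmas $E$ is a set of finite perimeter in a space $X$, the sequence $u_k$ is optimal for $E$, and $x\in X$. We write $\rho=\dist(x,\cdot)$ and $B_r=B_r(x)$. The first lemma is standard.

\begin{lemma}[Cutting]\label{lem:cut}
If $|E|<\infty$ and $R>0$, there is $r\in(R,2R)$ such that
\[
P(E\cap B_r)+P(E\setminus B_r)\le P(E)+2|E|/R.
\]
\end{lemma}

\begin{proof}
Let $\varphi:=\min\{1,(2-\rho/R)^+\}$. Integrating
$\lip(\varphi u_k)+\lip((1-\varphi)u_k)\le\lip u_k+2u_k\lip\varphi$
and letting $k\to\infty$, we get
\[
|D(\varphi\chi_E)|(X)+|D((1-\varphi)\chi_E)|(X)\le P(E)+2|E|/R.
\]
By the coarea formula, the left-hand side is the mean of $P(E\cap B_r)+P(E\setminus B_r)$ over $r\in(R,2R)$.
\end{proof}

\begin{lemma}[Deformation]\label{lem:deform}
For every $r>0$,
\[
P(E\setminus B_r)\le P(E)+\Big(\frac Nr+\kappa\Big)|E\cap B_r|,\qquad
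P(E\cup B_r)\le P(E)+\Big(\frac Nr+\kappa\Big)|B_r\setminus E|.
\]
\end{lemma}

\begin{proof}
The second inequality is the first one for $X\setminus E$. To prove the first, let $r_k:=r+1/k$ and $\varphi_k:=\min\{1,k(\rho-r)^+\}$. Almost everywhere,
\[
\rho\,\nabla\rho\cdot\nabla\varphi_k=k\rho\,\chi_{\{r<\rho<r_k\}}\ge r\lip\varphi_k.
\]
Hence \eqref{eq:lapl} with $f=(1-\varphi_k)u_k$, which vanishes outside $B_{r_k}$, gives
\[
r\int u_k\lip\varphi_k\le r_k\int(1-\varphi_k)\lip u_k+(N+\kappa r_k)\int_{B_{r_k}}u_k.
\]
Adding $r\int\varphi_k\lip u_k$ to both sides, we obtain
\[
r\int\lip(\varphi_ku_k)\le r_k\int\lip u_k+(N+\kappa r_k)\int_{B_{r_k}}u_k.
\]
As $k\to\infty$, the functions $\varphi_ku_k$ tend to $\chi_{E\setminus B_r}$ in $L^1_{\rm loc}$, and the right-hand side tends to $rP(E)+(N+\kappa r)|E\cap B_r|$. The claim follows from the definition of perimeter.
\end{proof}

\section{Volume adjustment and strict subadditivity on $\RCD$ spaces}\label{sec:adjust}

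Throughout this section $X$ is admissible. The following lemma takes the place of the existence of interior points.

\begin{lemma}[An almost full ball]\label{lem:ball}
There is $C_0=C_0(K,N,v_0)\ge1$ with the following property. If $0<|E|<\infty$, $P(E)\le L|E|$ and $0<r\le1$, then some $x\in X$ satisfies
\[
|B_r(x)\setminus E|\le C_0L\,r^{N+1}.
\]
\end{lemma}

\begin{proof}
Let $w(x):=|B_r(x)\cap E|$. By Fubini's theorem and \eqref{eq:vol}, the integral $\int w=\int_E|B_r(y)|\de\haus^N(y)$ is finite and at least $ar^N|E|$. By \eqref{eq:poinc}, \eqref{eq:vol} and Fubini's theorem,
\[
\int w(x)\,|B_r(x)\setminus E|\de\haus^N(x)\le Cr^{N+1}\int P(E,B_{2r}(x))\de\haus^N(x)\le Cr^{2N+1}P(E).
\]
So the mean of $|B_r(x)\setminus E|$ with respect to the weight $w$ is at most $CLr^{N+1}$.
\end{proof}

\begin{proposition}[Volume adjustment]\label{prop:adjust}
There is $\delta=\delta(K,N,v_0)\in(0,1]$ with the following property. Suppose that $0<|E|<\infty$ and $P(E)\le L|E|$, where $L\ge1$, and let $0<t\le\delta L^{-N}$. Then:
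\begin{itemize}
\item[(i)] $|E\cap B_1(x)|\ge t$ for some $x\in X$;
\item[(ii)] $I_X(|E|-t)\le P(E)+Ct^{\frac{N-1}N}$;
\item[(iii)] if $|E|+t\le|X|$, then
\[
I_X(|E|+t)-P(E)\le CL^{\frac1{N+1}}\,t^{\frac N{N+1}}=C\,(L^Nt)^{\frac1{N(N+1)}}\,t^{\frac{N-1}N}.
\]
\end{itemize}
\end{proposition}

\begin{proof}
For (i) and (ii), take $r:=(2t/a)^{1/N}$. Since $Lr\le(2\delta/a)^{1/N}$, we can fix $\delta$ so that $r\le1$ and $C_0Lr\le a/2$. The point $x$ of Lemma~\ref{lem:ball} then satisfies
\[
|E\cap B_r(x)|\ge ar^N-C_0Lr^{N+1}\ge ar^N/2=t,
\]
which proves (i). By continuity, $|E\cap B_s(x)|=t$ for some $s\in(0,r]$. Lemma~\ref{lem:deform} and \eqref{eq:vol} give
$P(E\setminus B_s(x))\le P(E)+Cs^{N-1}\le P(E)+Cr^{N-1}$, which proves (ii).

For (iii), take instead $r:=(t/(C_0L))^{1/(N+1)}\le1$. Lemma~\ref{lem:ball} gives a point $x$ with $|B_r(x)\setminus E|\le t$. The function $s\mapsto|B_s(x)\setminus E|$ is continuous and nondecreasing. It is unbounded if $X$ is noncompact, and it reaches $|X|-|E|\ge t$ if $X$ is compact. So it equals $t$ at some $s\ge r$, and Lemma~\ref{lem:deform} yields
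\[
I_X(|E|+t)\le P(E\cup B_s(x))\le P(E)+(N+\kappa)\,t/r.
\]
Substituting the value of $r$ gives (iii).
\end{proof}

We record three consequences. First, since $L^Nt\le1$, items (ii) and (iii) show that for $E,L$ as above and $v\in[0,|X|]$,
\begin{equation}\label{eq:fix}
I_X(v)\le P(E)+C\big|v-|E|\big|^{\frac{N-1}N}\qquad\text{whenever }\big|v-|E|\big|\le\delta L^{-N}.
\end{equation}
Second, for sets $E_i\subset X$,
\begin{equation}\label{eq:lsc}
|E_i|\to v<\infty\quad\Longrightarrow\quad I_X(v)\le\liminf_iP(E_i).
\end{equation}
This is trivial if $v=0$. If $v>0$, then \eqref{eq:fix} applies for large $i$, with a fixed $L$, along any subsequence of bounded perimeter. Third,
\begin{equation}\label{eq:small}
0<|E|<\delta\quad\Longrightarrow\quad P(E)\ge\delta^{\frac1N}|E|^{\frac{N-1}N}.
\end{equation}
Indeed, if $P(E)<\infty$, item (i) with $L=\max\{1,P(E)/|E|\}$ gives $|E|\ge\delta L^{-N}$. This forces $L>1$, so $L=P(E)/|E|$, and \eqref{eq:small} follows.

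\begin{proposition}[Strict subadditivity]\label{prop:gap}
There is $\eps=\eps(K,N,v_0)\in(0,1/2)$ such that, if $X$ is noncompact, $V>0$ and $0<t\le\eps\min\{1,V\}$, then
\[
I_X(V)<I_X(V-t)+I_X(t).
\]
\end{proposition}

\begin{proof}
Let $m:=\min\{1,V\}$. There is a ball of volume $V$, and by \eqref{eq:vol} its radius is at least $c\,m^{1/N}$. The second inequality of Lemma~\ref{lem:deform}, with $E=\emptyset$, therefore gives $I_X(V)\le Cm^{-1/N}V$.

Let $\eps<\delta/2$, so that $I_X(t)\ge\delta^{1/N}t^{(N-1)/N}>0$ by \eqref{eq:small}. If the claim fails for some $t\le\eps m$, there is a set $E$ with
\[
|E|=V-t\ge V/2,\qquad P(E)\le I_X(V)-\tfrac12I_X(t).
\]
Then $P(E)\le L|E|$ with $L:=Cm^{-1/N}\ge1$, and $L^Nt\le C\eps$. For small $\eps$, Proposition~\ref{prop:adjust}(iii) applies and gives
\[
\tfrac12\,\delta^{\frac1N}t^{\frac{N-1}N}\le\tfrac12I_X(t)\le I_X(V)-P(E)\le C\eps^{\frac1{N(N+1)}}\,t^{\frac{N-1}N}.
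\]
This is impossible once $\eps$ is small in terms of $K,N,v_0$.
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

We begin with the compactness theorem. Below, $o(1)$ refers to $i\to\infty$ with all other parameters fixed.

\begin{proof}[Proof of Theorem~\ref{thm:cpt}]
Pass to a subsequence along which $|E_i|\to W$ and $P(E_i)\to A$. If $W=0$, it suffices to take a pmGH convergent subsequence, $N_i=0$ and $E_{i,0}=F_0=\emptyset$. So let $W>0$.

\medskip
\noindent\emph{Step 1. Extraction of the pieces.}
At stage $j\ge0$ we are given points $p_{i,j}$ and remainders $U_{i,j}\subset E_i$ of uniformly bounded perimeter. We start from the prescribed points $p_{i,0}$ and from $U_{i,0}:=E_i$.

By Proposition~\ref{prop:conv}, along a further subsequence $(X_i,p_{i,j})\to(Y_j,p_j)$ and $U_{i,j}\to F_j\subset Y_j$ in $L^1_{\rm loc}$. Thus $\lim_{R\to\infty}\lim_i|U_{i,j}\cap B_R(p_{i,j})|=|F_j|\le W$. Choose $R_i\to\infty$ so slowly that
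\[
|U_{i,j}\cap B_{2R_i}(p_{i,j})|\to|F_j|.
\]
Let $r_{i,j}\in(R_i,2R_i)$ be the radius given by Lemma~\ref{lem:cut} for $U_{i,j}$ and the center $p_{i,j}$, and set
\[
E_{i,j}:=U_{i,j}\cap B_{r_{i,j}}(p_{i,j}),\qquad U_{i,j+1}:=U_{i,j}\setminus B_{r_{i,j}}(p_{i,j}).
\]
For each fixed $R$, the sets $E_{i,j}$ and $U_{i,j}$ agree on $B_R(p_{i,j})$ when $i$ is large. Also $\limsup_i|E_{i,j}|\le|F_j|$. Hence $E_{i,j}\to F_j$ in $L^1$-strong. Each of the cuts made so far increases the total perimeter by at most $o(1)$, so
\begin{equation}\label{eq:split}
\sum_{\ell=0}^jP(E_{i,\ell})+P(U_{i,j+1})\le P(E_i)+o(1),\qquad
|U_{i,j+1}|\to t_j:=W-\sum_{\ell=0}^j|F_\ell|.
\end{equation}

If $t_j=0$ we stop, and put $N_i=\overline N=j$. Otherwise, for large $i$, Proposition~\ref{prop:adjust}(i) applies to $U_{i,j+1}$ with $L=\max\{1,(A+1)/t_j\}$. It gives points $p_{i,j+1}$ such that $|U_{i,j+1}\cap B_1(p_{i,j+1})|\ge\delta L^{-N}$, and we go on to stage $j+1$. The next limit set will satisfy
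\begin{equation}\label{eq:mass}
|F_{j+1}|\ge\delta\min\Big\{1,\frac{t_j}{A+1}\Big\}^N>0.
\end{equation}
For $\ell\le j$ the set $U_{i,j+1}$ does not meet $B_{r_{i,\ell}}(p_{i,\ell})$, so $\dist_i(p_{i,j+1},p_{i,\ell})\ge r_{i,\ell}-1\to\infty$.

If the process never stops, we take the diagonal subsequence, whose $i$-th term belongs to the subsequence of stage $i$, and put $N_i=i$. This proves the first two items.

\medskip
\noindent\emph{Step 2. Volume and perimeter.}
If the process stops, the volume identity in \eqref{eq:cpt} holds by construction. If it does not, then $\sum_j|F_j|\le W$ gives $|F_j|\to0$. By \eqref{eq:mass} we get $t_j\to0$, which is again the volume identity. By \eqref{eq:split} and Proposition~\ref{prop:conv}(b), every partial sum of $\sum_jP(F_j)$ is at most $A$. This proves \eqref{eq:cpt}.

\medskip
\noindent\emph{Step 3. Minimality.}
Assume that $P(E_i)-I_{X_i}(|E_i|)\to0$. Fix $j$ and let
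\[
D_i:=E_i\setminus E_{i,j}=U_{i,j+1}\cup\bigcup_{\ell<j}E_{i,\ell}.
\]
By \eqref{eq:split} and the subadditivity of the perimeter,
\begin{equation}\label{eq:two}
P(E_{i,j})+P(D_i)\le P(E_i)+o(1).
\end{equation}
Moreover
\begin{equation}\label{eq:away}
|D_i\cap B_R(p_{i,j})|\to0\qquad\text{for every }R>0.
\end{equation}
Indeed, $U_{i,j+1}$ misses this ball for large $i$. For $\ell<j$, the sets $E_{i,\ell}$ are tight around $p_{i,\ell}$ by \eqref{eq:tight}, and $\dist_i(p_{i,\ell},p_{i,j})\to\infty$.

Let $G\subset Y_j$ have finite perimeter and volume $|F_j|$. We claim that
\begin{equation}\label{eq:claim}
\limsup_iP(E_{i,j})\le P(G).
\end{equation}
To prove this we may work along a subsequence on which the upper limit is a limit. Put $L:=1+2(A+P(G)+1)/W$ and let $0<\eta<\min\{W/2,\delta L^{-N}\}$. Lemma~\ref{lem:cut}, with a large radius, gives a bounded set $G'\subset G$ with $|G\setminus G'|<\eta$ and $P(G')\le P(G)+\eta$. Let $G_i\subset B_R(p_{i,j})$ approximate $G'$ as in Proposition~\ref{prop:conv}(c), and set $\widetilde E_i:=D_i\cup G_i$.

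By \eqref{eq:away}, $|\widetilde E_i|\to W-|G\setminus G'|$. So for large $i$ the volumes of $\widetilde E_i$ and $E_i$ differ by less than $\eta$, and $P(\widetilde E_i)\le A+P(G)+1\le L|\widetilde E_i|$. We use \eqref{eq:two}, and then \eqref{eq:fix} for the set $\widetilde E_i$ and $v=|E_i|$:
\[
P(E_{i,j})+P(D_i)\le I_{X_i}(|E_i|)+o(1)\le P(D_i)+P(G_i)+C\eta^{\frac{N-1}N}+o(1).
\]
Cancelling $P(D_i)$, letting $i\to\infty$ and then $\eta\to0$, we obtain \eqref{eq:claim}.

Taking the infimum over $G$ and using Proposition~\ref{prop:conv}(b), we conclude that
\[
P(F_j)\le\liminf_iP(E_{i,j})\le\limsup_iP(E_{i,j})\le I_{Y_j}(|F_j|)\le P(F_j).
\]
Equality holds throughout, which proves the last item.
\end{proof}

The mass decomposition now follows from strict subadditivity.

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:number}]
Apply the preceding construction with $X_i=X$, $E_i=\Omega_i$ and $p_{i,0}=o$. At stage $0$ the sequence of pointed spaces is constant, so we take $Y_0=X$ with the identity embeddings. Set $\Omega_i^c:=E_{i,0}$ and $\Omega:=F_0$. For $j\ge1$ set $\Omega_{i,j}^d:=E_{i,j}$, $X_j:=Y_j$ and $Z_j:=F_j$. Since $\Omega_i$ is minimizing, all four items of Theorem~\ref{thm:cpt} apply.

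\medskip
\noindent\emph{Step 1. There are finitely many pieces.}
Fix $j\ge1$ and let $t:=|Z_j|>0$. The two sets on the left of \eqref{eq:two} lie in $X$, and their volumes tend to $t$ and $V-t$. Hence \eqref{eq:lsc} gives
\[
I_X(t)+I_X(V-t)\le I_X(V).
\]
By Proposition~\ref{prop:gap}, $t>\eps\min\{1,V\}$. Since $\sum_j|Z_j|\le V$, we get $\overline N\le\max\{1,V\}/\eps<\infty$. This proves Corollary~\ref{cor:number}.

\medskip
\noindent\emph{Step 2. Conclusion.}
The functions $\chi_{\Omega_i^c}$ are uniformly bounded and converge to $\chi_\Omega$ against $C_c(X)$, hence against $L^1(X)$. Testing with $\chi_\Omega$ gives $|\Omega_i^c\cap\Omega|\to|\Omega|$. As also $|\Omega_i^c|\to|\Omega|$, the convergence holds in $L^1(X)$. The rest of the first three items is contained in Theorem~\ref{thm:cpt}, and so is the volume identity in \eqref{eq:main}.

Finally, the volume of the finite union $\bigcup_{j=0}^{\overline N}E_{i,j}$ tends to $V$. By \eqref{eq:lsc}, the convergence of the perimeters of the pieces, and \eqref{eq:cpt},
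\[
I_X(V)\le\lim_i\sum_{j=0}^{\overline N}P(E_{i,j})=P(\Omega)+\sum_{j=1}^{\overline N}P(Z_j)\le I_X(V).
\]
This is the perimeter identity in \eqref{eq:main}.
\end{proof}

\end{document}
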